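\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\imu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\begin{document}

\title[A short proof of almost sure scattering for the 4D cubic NLW]{A short proof of almost sure scattering for the energy-critical cubic wave equation}
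\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Energy-critical wave equation, randomized data, scattering, local energy decay}

\begin{abstract}
Spitz proved almost sure scattering for the defocusing cubic wave equation on $\R^4$ with data in $H^s(\R^4)\times H^{s-1}(\R^4)$, $\frac56<s<1$, randomized in frequency, in angle, and in physical space. We give a short proof of this theorem which, for the same randomization, covers all $0<s<1$. An elementary square function inequality at fixed time and local energy decay show that the high frequency part $F$ of the random free wave satisfies $\jb{x}^{1/2}F\in L^2_tL^\infty_x$ almost surely. The Morawetz argument of Dodson, L\"uhrmann, and Mendelson then gives scattering.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{sec:Intro}

This note concerns real-valued solutions of the defocusing cubic wave equation
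\begin{equation}
\label{eq:NLW}
\begin{aligned}
-\partial_t^2u+\Delta u&=u^3\hspace{4em}\text{on }\R\times\R^4,\\
(u(0),\partial_tu(0))&=(f_0,f_1)\in H^s(\R^4)\times H^{s-1}(\R^4).
\end{aligned}
\end{equation}
The rescaling $u\mapsto\lambda u(\lambda\,\cdot,\lambda\,\cdot)$ maps solutions to solutions and does not change the conserved energy
\[
E(u(t))=\int_{\R^4}\frac12|\nabla u(t)|^2+\frac12|\partial_tu(t)|^2+\frac14u(t)^4\dd x,
\]
so the critical regularity is $s=1$. At this regularity the problem is well understood. All data in $\dot H^1\times L^2$ launch a global solution, and there is a non-decreasing function $K$ such that
\begin{equation}
\label{eq:Deterministic}
\|u\|_{L^3(\R,L^6(\R^4))}\le K(E(u(0))).
\end{equation}
We refer to~\cite{SS,BG,Na}, and to~\cite{DLM20,Br} for this formulation and further references. For $s<1$ the problem is ill-posed~\cite{CCT}. Nevertheless, Spitz~\cite{Sp} showed that suitably randomized data with $\frac56<s<1$ almost surely lead to global solutions which scatter. Our aim is to give a simpler proof of his theorem. The proof turns out to work for every $0<s<1$.

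\subsection{Randomization}

The use of random data below the deterministic regularity threshold goes back to Bourgain~\cite{Bo} and to Burq and Tzvetkov~\cite{BT08}. On Euclidean space the most common procedure is the Wiener randomization~\cite{LM,BOP}, which attaches a random coefficient to each unit cube in frequency space. For this randomization, Pocovnicu~\cite{Po} obtained global solutions of~\eqref{eq:NLW} almost surely when $s>0$. Dodson, L\"uhrmann, and Mendelson proved scattering under the assumption that $(f_0,f_1)$ is radial, first for $s>\frac12$ in~\cite{DLM20} and then for $s>0$ in~\cite{DLM19}.

Non-radial data were first treated by Bringmann~\cite{Br}, for $s>\frac{11}{12}$. He randomized in physical space as well, following Murphy~\cite{Mu}, and used a wave packet analysis. Spitz~\cite{Sp} reached $s>\frac56$ by also including the angular randomization of Burq and Krieger~\cite{BK}. We now describe the randomization of~\cite{Sp}.

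\subsection{Unit scale decompositions in frequency and physical space}

Let $\psi_0\in C_c^\infty(\R^4)$ be even and non-negative, and suppose that the translates $\psi_j=\psi_0(\cdot-j)$, $j\in\Z^4$, sum to one. We write $P_j$ for the Fourier multiplier with symbol $\psi_j$. When the same functions serve as cutoffs in physical space, we call them $\ph_i$, $i\in\Z^4$. For $M\in2^\Z$, we denote by $P_M$ the usual Littlewood--Paley operator, whose symbol is real, radial, and supported in $\{M/2\le|\xi|\le2M\}$.

\subsection{Decomposition in the angular variable}

Fix an orthonormal basis $(b_{k,l})$ of $L^2(S^3)$, indexed by $k\in\N_0$ and $1\le l\le(k+1)^2$, such that $b_{k,l}$ is a real spherical harmonic of degree $k$ and
\begin{equation}
\label{eq:Frame}
\sup_{k,l}\|b_{k,l}\|_{L^p(S^3)}<\infty\qquad\text{for every }p<\infty.
\end{equation}
The \emph{good frames} used in~\cite{BK,Sp}, whose existence is due to Burq and Lebeau~\cite{BL}, have this property. In polar coordinates, $L^2(\R^4)$ is the orthogonal sum of the spaces
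\[
\cH_{k,l}=\{h\colon h(r\theta)=c(r)b_{k,l}(\theta)\text{ with }c\in L^2((0,\infty),r^3\dd r)\}.
\]
Let $\Pi_{k,l}$ be the orthogonal projection onto $\cH_{k,l}$. The Fourier transform preserves each $\cH_{k,l}$, see~\cite[Chapter~IV, Theorem~3.10]{SW}. Hence $\Pi_{k,l}$ commutes with the Fourier transform and with radial Fourier multipliers.

\subsection{Definition of the randomization}

Write $\Z^4$ as a disjoint union $\cI\cup\{0\}\cup(-\cI)$. Let $X^M_{i,j,k,l}$ be complex random variables on a probability space $\Omega$ with $X^M_{i,-j,k,l}=\overline{X^M_{i,j,k,l}}$. For each fixed $M\in2^\Z$, we assume that the real random variables
\[
X^M_{i,0,k,l},\qquad\Re X^M_{i,j,k,l},\qquad\Im X^M_{i,j,k,l}\qquad(j\in\cI,\ \text{all }i,k,l)
\]
are independent and centered. We also assume that each such variable $Y$ satisfies $\mathbb E\,e^{\gamma Y}\le e^{c\gamma^2}$ for all $\gamma\in\R$, with a common constant $c$. No independence between different values of $M$ is required. The randomization of $f\in H^\sigma(\R^4)$, $|\sigma|\le1$, is
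\begin{equation}
\label{eq:Randomization}
f^\om=\sum_{M\in2^\Z}\ \sum_{i,j,k,l}X^M_{i,j,k,l}(\om)\,P_jf^M_{i,k,l},\qquad f^M_{i,k,l}=\Pi_{k,l}P_M(\ph_if).
\end{equation}
We check in Section~\ref{sec:Prob} that the series converges in $L^2(\Omega,H^\sigma)$. If $f$ is real-valued, so is the inner sum for every $M$, because $\overline{P_jh}=P_{-j}h$ for real $h$.

\begin{rem}
In~\cite{Sp} the pieces $f^M_{i,k,l}$ are written as integrals of Bessel functions. They are obtained there by rescaling $P_M(\ph_if)$, expanding its Fourier transform in the frame, and transforming each term back. Since $\Pi_{k,l}$ commutes with dilations and with the Fourier transform, the two definitions agree.
\end{rem}

\subsection{Main result}

Let $S(t)(f_0,f_1)=\cos(t|\nabla|)f_0+|\nabla|^{-1}\sin(t|\nabla|)f_1$ be the free evolution.

\begin{thm}
\label{thm:Main}
Let $0<s<1$, let $(f_0,f_1)\in H^s(\R^4)\times H^{s-1}(\R^4)$ be real-valued, and define $f_0^\om$ and $f_1^\om$ by~\eqref{eq:Randomization}. Almost surely, equation~\eqref{eq:NLW} with data $(f_0^\om,f_1^\om)$ has exactly one global solution $u$ for which $\tilde u=u-S(\cdot)(f_0^\om,f_1^\om)$ satisfies
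\[
(\tilde u,\partial_t\tilde u)\in\big(C(\R,\dot H^1(\R^4))\cap L^3(\R,L^6(\R^4))\big)\times C(\R,L^2(\R^4)).
\]
This solution scatters in both time directions: there are $(v_0^\pm,v_1^\pm)\in\dot H^1(\R^4)\times L^2(\R^4)$ with
\[
\lim_{t\to\pm\infty}\big\|\nabla_{t,x}\big(u(t)-S(t)(f_0^\om+v_0^\pm,f_1^\om+v_1^\pm)\big)\big\|_{L^2}=0.
\]
\end{thm}

The case $\frac56<s<1$ is the main theorem of~\cite{Sp}. As in the earlier works, we write $u=F+v$, where $F$ is the free evolution of the high frequency part of the data. Then $v$ solves
\begin{equation}
\label{eq:Forced}
-\partial_t^2v+\Delta v=(v+F)^3,\qquad(v(0),\partial_tv(0))=(v_0,v_1)\in\dot H^1\times L^2,
\end{equation}
and the problem is to bound $E(v(t))$ uniformly in time.

In~\cite{Sp} this is done by proving that $F\in L^1_tL^\infty_x$. That proof combines Strichartz estimates for Bessel function operators, a refined dispersive estimate on thin annuli, mismatch estimates between the different decompositions, and an interpolation in Besov spaces. We use none of these tools, and we do not prove the $L^1_tL^\infty_x$ bound. We show instead that
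\begin{equation}
\label{eq:Goal}
\jb{x}^{\frac12}F\in L^2(\R,L^\infty(\R^4))\qquad\text{almost surely}.
\end{equation}
It was discovered in~\cite{DLM20} that a bound of this kind controls the energy of $v$ through a Morawetz estimate.

The reason for~\eqref{eq:Goal} is the following. The square function $\sum_j|P_jh(x)|^2$ is dominated by an average of $|h|^2$ at unit scale around $x$. A unit ball meets only a fraction $O(\jb{r}^{-3})$ of the sphere of radius $r$, and by~\eqref{eq:Frame} a function $h\in\cH_{k,l}$ cannot concentrate on so small a part of the sphere. Thus the average gains almost three powers of $\jb{x}$. One power pays for the weight in~\eqref{eq:Goal}, and local energy decay needs only slightly more than one further power.

The closest earlier argument is that of~\cite{DLM19}, where a weighted $L^2_tL^\infty_x$ bound for radial data is derived from local energy decay and a square function version of the radial Sobolev inequality. We follow this scheme. Our contribution is Lemma~\ref{lem:Square}, which replaces the radial inequality and holds uniformly on all the spaces $\cH_{k,l}$. Its proof starts from a pointwise bound of Killip, Murphy, and Visan~\cite{KMV}. That bound also appears in~\cite{Sp}, along with an unweighted square function estimate in mixed radial and angular norms from~\cite{SpNLS}. The idea that a good frame makes general data behave like radial data comes from~\cite{BK}.

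Section~\ref{sec:Prelim} contains three deterministic lemmas, and Section~\ref{sec:Prob} deduces~\eqref{eq:Goal} from them. Section~\ref{sec:Scattering} treats the forced equation. We include short proofs of the two global results of~\cite{DLM20} which are needed there, so that the only nonlinear facts we quote are the standard local theory and~\eqref{eq:Deterministic}.

\section{Notation and preliminaries}
\label{sec:Prelim}

We set $\jb{x}=(1+|x|^2)^{1/2}$ and recall that $\jb{x}\lesssim\jb{x-y}\jb{y}$. Implicit constants may depend on the exponents, the cutoffs, the frame, and the constant $c$, but never on $M,i,j,k,l$. In a mixed norm such as $L^p_xl^2_j$, the rightmost norm is taken first. Norms in $t$ are over $\R$ unless an interval is indicated, as in $L^3_IL^6_x$.

\subsection*{Deterministic estimates}

We first show that the pieces in~\eqref{eq:Randomization} are square summable.

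\begin{lem}
\label{lem:Sum}
If $|\sigma|\le1$ and $f\in H^\sigma(\R^4)$, then
\[
\sum_{M,i,k,l}\jb{M}^{2\sigma}\|f^M_{i,k,l}\|_{L^2}^2\lesssim\|f\|_{H^\sigma}^2.
\]
\end{lem}

\begin{proof}
By orthogonality in $(k,l)$ and Plancherel's theorem, the left-hand side is comparable to $\sum_i\|\ph_if\|_{H^\sigma}^2$. We thus need $f\mapsto(\ph_if)_i$ to be bounded from $H^\sigma$ to $l^2H^\sigma$. For $\sigma=1$ this follows from the product rule and the bounded overlap of the supports of the $\ph_i$. For the same reasons $(g_i)_i\mapsto\sum_i\ph_ig_i$ is bounded from $l^2H^1$ to $H^1$, which by duality is the case $\sigma=-1$. Interpolation gives the remaining cases.
\end{proof}

The second lemma is the classical local energy decay estimate. We prove it by the change of variables familiar from local smoothing estimates, cf.~\cite{KPV}.

\begin{lem}
\label{lem:LED}
If $\gamma>\frac12$ and $h\in L^2(\R^4)$, then
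\[
\|\jb{x}^{-\gamma}e^{\pm\imu t|\nabla|}h\|_{L^2_tL^2_x}\lesssim\|h\|_{L^2}.
\]
\end{lem}

\begin{proof}
The eight cones $\{\pm\xi_n\ge|\xi|/2\}$, $1\le n\le4$, cover $\R^4$. By symmetry and density, we may assume that $\hat h$ is bounded and has compact support in $\{\xi_1\ge|\xi|/2\}\setminus\{0\}$. On this cone the map $(\xi_1,\xi')\mapsto(\tau,\xi')=(|\xi|,\xi')$ is injective, with Jacobian $\xi_1/|\xi|\ge\frac12$. Therefore
\[
e^{\pm\imu t|\nabla|}h(x)=\frac1{(2\pi)^4}\int e^{\pm\imu t\tau+\imu x'\cdot\xi'}\,e^{\imu x_1\xi_1}\hat h(\xi)\frac{|\xi|}{\xi_1}\dd\tau\dd\xi'.
\]
For each fixed $x_1$, Plancherel's theorem in $(t,x')$ gives
\[
\int|e^{\pm\imu t|\nabla|}h(x_1,x')|^2\dd t\dd x'=\frac1{(2\pi)^4}\int|\hat h(\xi)|^2\frac{|\xi|}{\xi_1}\dd\xi\le2\|h\|_{L^2}^2.
\]
Multiply by $\jb{x_1}^{-2\gamma}$, which dominates $\jb{x}^{-2\gamma}$, and integrate in $x_1$.
\end{proof}

The third lemma is the key estimate of this note.

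\begin{lem}
\label{lem:Square}
Let $2\le p<\infty$. For all $k,l$ and all $h\in\cH_{k,l}$,
\[
\|\jb{x}^{\frac12}P_jh\|_{L^p_xl^2_j}\lesssim\|\jb{x}^{-1+\frac3p}h\|_{L^2}.
\]
\end{lem}

\begin{proof}
We begin with the pointwise bound from~\cite{KMV},
\begin{equation}
\label{eq:Pointwise}
\sum_{j\in\Z^4}|P_jh(x)|^2\lesssim\int_{\R^4}|\check\psi_0(y)|\,|h(x-y)|^2\dd y.
\end{equation}
To prove it, note that $P_jh(x)=\int e^{\imu j\cdot y}\check\psi_0(y)h(x-y)\dd y$. By Parseval's identity on the torus, the left-hand side of~\eqref{eq:Pointwise} equals
\[
(2\pi)^4\int_{[0,2\pi]^4}\Big|\sum_{m\in2\pi\Z^4}\check\psi_0(y+m)h(x-y-m)\Big|^2\dd y.
\]
Since $\sum_m|\check\psi_0(y+m)|\lesssim1$, the Cauchy--Schwarz inequality in $m$ gives~\eqref{eq:Pointwise}.

Now write $h(r\theta)=c(r)b_{k,l}(\theta)$. As $|\check\psi_0(y)|\lesssim\jb{y}^{-6}$, it follows from~\eqref{eq:Pointwise} that
\begin{equation}
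\label{eq:Polar}
\jb{x}\sum_j|P_jh(x)|^2\lesssim\int_0^\infty\jb{r}\,B_r(x)\,|c(r)|^2r^3\dd r,
\end{equation}
where
\[
B_r(x)=\int_{S^3}\jb{x-r\theta}^{-5}|b_{k,l}(\theta)|^2\dd\theta.
\]
For any unit cube in $\R^4$, the set of $\theta\in S^3$ for which $r\theta$ lies in that cube has diameter at most $2/r$, and hence measure $O(\jb{r}^{-3})$. Summing over the cubes $x+m+[0,1)^4$ with $m\in\Z^4$, we get
\[
\int_{S^3}\jb{x-r\theta}^{-5}\dd\theta\lesssim\jb{r}^{-3}\sum_{m\in\Z^4}\jb{m}^{-5}\lesssim\jb{r}^{-3}.
\]
H\"older's inequality for the measure $\jb{x-r\theta}^{-5}\dd\theta$ therefore yields
\[
B_r(x)^{\frac p2}\lesssim\jb{r}^{-3(\frac p2-1)}\int_{S^3}\jb{x-r\theta}^{-5}|b_{k,l}(\theta)|^p\dd\theta.
\]
Integrating in $x$ and using~\eqref{eq:Frame}, we find $\|B_r\|_{L^{p/2}}\lesssim\jb{r}^{-3+\frac6p}$. Finally, we take the $L^{p/2}_x$ norm in~\eqref{eq:Polar}. Minkowski's inequality and $\|b_{k,l}\|_{L^2(S^3)}=1$ give
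\[
\|\jb{x}^{\frac12}P_jh\|_{L^p_xl^2_j}^2\lesssim\int_0^\infty\jb{r}^{-2+\frac6p}|c(r)|^2r^3\dd r=\|\jb{x}^{-1+\frac3p}h\|_{L^2}^2.\qedhere
\]
\end{proof}

\section{Probabilistic estimates}
\label{sec:Prob}

The only probabilistic tool we need is Khintchine's inequality. For fixed $M$, $2\le p<\infty$, and complex numbers $c_{i,j,k,l}$, it states that
\begin{equation}
\label{eq:Khintchine}
\Big\|\sum_{i,j,k,l}X^M_{i,j,k,l}\,c_{i,j,k,l}\Big\|_{L^p_\om}\lesssim\|c_{i,j,k,l}\|_{l^2_{i,j,k,l}}.
\end{equation}
This is~\cite[Lemma~3.1]{BT08}, applied after pairing $j$ with $-j$ and writing the sum in terms of the independent real and imaginary parts.

Let $f\in H^\sigma$ with $|\sigma|\le1$, and let $J$ be a finite set of indices $(M,i,j,k,l)$. The bounded overlap of the dyadic annuli and~\eqref{eq:Khintchine} with $p=2$ imply
\[
\Big\|\sum_JX^M_{i,j,k,l}P_jf^M_{i,k,l}\Big\|_{L^2_\om H^\sigma}^2\lesssim\sum_J\jb{M}^{2\sigma}\|P_jf^M_{i,k,l}\|_{L^2}^2.
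\]
Since $\sum_j\psi_j^2\le1$, Lemma~\ref{lem:Sum} shows that the sum on the right, extended over all indices, is finite. Hence the series~\eqref{eq:Randomization} converges unconditionally in $L^2(\Omega,H^\sigma)$. We split it as
\[
f^\om=f^\om_\lo+f^\om_\hi,
\]
where $f^\om_\lo$ contains the terms with $M<1$ and $f^\om_\hi$ those with $M\ge1$.

For the rest of this section, let $0<s<1$ and $(f_0,f_1)\in H^s\times H^{s-1}$, and set
\begin{equation}
\label{eq:DefF}
F^\om(t)=S(t)(f^\om_{0,\hi},f^\om_{1,\hi}).
\end{equation}
Note that data with Fourier support in $\{|\xi|\ge\frac12\}$ satisfy
\begin{equation}
\label{eq:L2}
\sup_{t\in\R}\|S(t)(g_0,g_1)\|_{L^2}\lesssim\|(g_0,g_1)\|_{H^s\times H^{s-1}}.
\end{equation}

\begin{prop}
\label{prop:Weighted}
We have
\[
\|\jb{x}^{\frac12}F^\om\|_{L^2_\om L^2_tL^\infty_x}\lesssim\|(f_0,f_1)\|_{H^s\times H^{s-1}}.
\]
\end{prop}

\begin{proof}
It suffices to prove the bound uniformly for finite partial sums of the random series. Indeed, by~\eqref{eq:L2} a sequence of such sums converges almost surely to $F^\om$ in $L^2_x$, uniformly in $t$. The map $g\mapsto\|\jb{x}^{1/2}g\|_{L^\infty}$ is lower semicontinuous on $L^2$, so Fatou's lemma allows us to pass to the limit.

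Fix $p>6$ with $\frac4p<s$. For $\nu\in\{0,1\}$, a sign $\pm$, and $M\ge1$, consider a finite sum
\[
U_M(t)=\sum_{i,j,k,l}X^M_{i,j,k,l}\,P_je^{\pm\imu t|\nabla|}h_{i,k,l},\qquad h_{i,k,l}=|\nabla|^{-\nu}(f_\nu)^M_{i,k,l}.
\]
The function $e^{\pm\imu t|\nabla|}h_{i,k,l}$ belongs to $\cH_{k,l}$ for every $t$. We apply in turn H\"older's inequality in $\om$, estimate~\eqref{eq:Khintchine} together with Minkowski's inequality, Lemma~\ref{lem:Square}, Lemma~\ref{lem:LED} with $\gamma=1-\frac3p>\frac12$, and Lemma~\ref{lem:Sum}. This gives
\begin{align*}
\|\jb{x}^{\frac12}U_M\|_{L^2_\om L^2_tL^p_x}
&\le\|\jb{x}^{\frac12}U_M\|_{L^2_tL^p_xL^p_\om}\\
&\lesssim\|\jb{x}^{\frac12}P_je^{\pm\imu t|\nabla|}h_{i,k,l}\|_{l^2_{i,k,l}L^2_tL^p_xl^2_j}\\
&\lesssim\|\jb{x}^{-1+\frac3p}e^{\pm\imu t|\nabla|}h_{i,k,l}\|_{l^2_{i,k,l}L^2_tL^2_x}\\
&\lesssim\|h_{i,k,l}\|_{l^2_{i,k,l}L^2_x}\lesssim M^{-s}\|f_\nu\|_{H^{s-\nu}}.
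\end{align*}

To pass from $L^p_x$ to $L^\infty_x$, take a Schwartz function $\kappa$ with $\hat\kappa=1$ on $\{|\xi|\le2\}$ and put $\kappa_M=M^4\kappa(M\cdot)$. Then $U_M(t)=\kappa_M*U_M(t)$. Since $M\ge1$, H\"older's inequality yields
\[
\|\jb{x}^{\frac12}U_M(t)\|_{L^\infty}\lesssim\|\jb{x}^{\frac12}\kappa_M\|_{L^{p'}}\|\jb{x}^{\frac12}U_M(t)\|_{L^p}\lesssim M^{\frac4p}\|\jb{x}^{\frac12}U_M(t)\|_{L^p}.
\]
Consequently,
\[
\sum_{M\ge1}\|\jb{x}^{\frac12}U_M\|_{L^2_\om L^2_tL^\infty_x}\lesssim\sum_{M\ge1}M^{\frac4p-s}\|f_\nu\|_{H^{s-\nu}}\lesssim\|f_\nu\|_{H^{s-\nu}}.
\]
Each partial sum of $F^\om$ is a linear combination, with coefficients of modulus $\frac12$, of the four functions $\sum_MU_M$ given by the choices of $\nu$ and of the sign. This completes the proof.
\end{proof}

The Strichartz norm of $F^\om$ now needs no separate probabilistic argument.

\begin{cor}
\label{cor:AS}
Almost surely, $\jb{x}^{\frac12}F^\om\in L^2_tL^\infty_x$ and $F^\om\in L^3_tL^6_x$.
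\end{cor}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:Weighted}. The second follows from the first, from~\eqref{eq:L2}, and from
$\|F^\om\|_{L^3_tL^6_x}^3\le\|F^\om\|_{L^2_tL^\infty_x}^2\|F^\om\|_{L^\infty_tL^2_x}$.
\end{proof}

\section{Almost sure scattering}
\label{sec:Scattering}

In this section all functions are real-valued. We use the standard Strichartz estimate~\cite{KT}: if $-\partial_t^2v+\Delta v=H$ on an interval $I\ni t_0$, then
\begin{equation}
\label{eq:Strichartz}
\|\nabla_{t,x}v\|_{L^\infty_IL^2_x}+\|v\|_{L^3_IL^6_x}\lesssim\|\nabla_{t,x}v(t_0)\|_{L^2}+\|H\|_{L^1_IL^2_x}.
\end{equation}
Since $\|(v+F)^3\|_{L^1_IL^2_x}=\|v+F\|_{L^3_IL^6_x}^3$, the usual contraction argument in $L^3_IL^6_x$ gives the following local theory, see~\cite[Lemma~3.1]{DLM20}.

\begin{lem}
\label{lem:Local}
Let $(v_0,v_1)\in\dot H^1\times L^2$ and $F\in L^3_tL^6_x$. Then~\eqref{eq:Forced} has a unique maximal solution with $(v,\partial_tv)\in C(I_*,\dot H^1\times L^2)$ and $v\in L^3_{\mathrm{loc}}(I_*,L^6)$, where $I_*=(T_-,T_+)$. If $v\in L^3(I_*,L^6)$, then $I_*=\R$ and there are $(w_0^\pm,w_1^\pm)\in\dot H^1\times L^2$ such that
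\begin{equation}
\label{eq:Scatter}
\lim_{t\to\pm\infty}\big\|\nabla_{t,x}\big(v(t)-S(t)(w_0^\pm,w_1^\pm)\big)\big\|_{L^2}=0.
\end{equation}
\end{lem}

The next proposition is contained in~\cite[Theorem~1.3]{DLM20} and is quoted from there in~\cite{Sp}. We recall how it follows from~\eqref{eq:Deterministic} by perturbation.

\begin{prop}
\label{prop:Conditional}
In the setting of Lemma~\ref{lem:Local}, if $\Lambda=\sup_{t\in I_*}E(v(t))$ is finite, then $v\in L^3(I_*,L^6)$.
\end{prop}

\begin{proof}
By time reversal it is enough to work near $T_+$. Given $\varepsilon>0$, choose $t_0\in I_*$ with $\|F\|_{L^3_{[t_0,T_+)}L^6_x}\le\varepsilon$. Let $w$ be the solution of the unforced equation with the same data as $v$ at time $t_0$, so that $\|w\|_{L^3_tL^6_x}\le K(\Lambda)$ by~\eqref{eq:Deterministic}. Put $z=v+F-w$ and $Z(T)=\|z\|_{L^3_{[t_0,T]}L^6_x}$ for $t_0\le T<T_+$. Estimate~\eqref{eq:Strichartz}, applied to $v-w$ with $H=(w+z)^3-w^3$, gives
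\[
Z(T)\le\varepsilon+CZ(T)^3+C\int_{t_0}^T\|w(t)\|_{L^6}^2\|z(t)\|_{L^6}\dd t.
\]
Fix $T$ and choose $t_0\le t_1\le\dots\le t_n=T$, with $n$ depending only on $\Lambda$, such that $C\|w\|^2_{L^3_{[t_m,t_{m+1}]}L^6_x}\le\frac12$ for all $m$. Then
\[
Z(t_{m+1})\le\varepsilon+CZ(T)^3+CK(\Lambda)^2Z(t_m)+\tfrac12Z(t_{m+1}).
\]
Starting from $Z(t_0)=0$, we obtain $Z(T)\le C_\Lambda(\varepsilon+Z(T)^3)$ after $n$ steps, where $C_\Lambda$ depends only on $\Lambda$. If $\varepsilon$ is small in terms of $\Lambda$, the continuity of $Z$ forces $Z(T)\le2C_\Lambda\varepsilon$ for all $T<T_+$. Hence $v=z+w-F$ belongs to $L^3([t_0,T_+),L^6)$.
\end{proof}

It remains to bound the energy. The following result is a special case of~\cite[Theorem~1.7]{DLM20}. We arrange the energy and Morawetz estimates of that paper as a single Gronwall argument, using the smooth weight $\jb{x}$ as in~\cite{KMV}.

\begin{thm}
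\label{thm:Energy}
In the setting of Lemma~\ref{lem:Local}, suppose that $\jb{x}^{\frac12}F\in L^2_tL^\infty_x$. Then $\sup_{t\in I_*}E(v(t))<\infty$.
\end{thm}

\begin{proof}
By time reversal we may restrict to $t\ge0$. The function $a(x)=\jb{x}$ is convex, and on $\R^4$ it satisfies
\[
|\nabla a|\le1,\qquad\Delta a=\frac3a+\frac1{a^3},\qquad\Delta^2a=-\frac3{a^3}-\frac6{a^5}-\frac{15}{a^7}.
\]
Let $A=\nabla a\cdot\nabla+\frac12\Delta a$ be the Morawetz multiplier, which is skew-symmetric. Hardy's inequality $\||x|^{-1}v\|_{L^2}\le\|\nabla v\|_{L^2}$ gives $\|Av\|_{L^2}\le3\|\nabla v\|_{L^2}$, and thus $|\int\partial_tv\,Av\dd x|\le3E(v)$. The modified energy
\[
\cE(t)=1+E(v(t))+\frac16\int_{\R^4}\partial_tv\,Av\dd x
\]
is therefore comparable to $1+E(v(t))$.

For a solution of $-\partial_t^2v+\Delta v=H$, integration by parts gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}E(v)&=\int(v^3-H)\,\partial_tv\dd x,\\
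\frac{\mathrm d}{\mathrm dt}\int\partial_tv\,Av\dd x&=\int\Big(-\nabla v\cdot(\nabla^2a)\nabla v+\frac14(\Delta^2a)v^2-H\,Av\Big)\dd x.
\end{align*}
The computation is legitimate when $v_0$, $v_1$, and $H$ are smooth and compactly supported. After integration over a compact time interval $I$, every term depends continuously on $(v_0,v_1,H)\in\dot H^1\times L^2\times L^1_IL^2_x$, by~\eqref{eq:Strichartz} and the inequalities of Hardy and Sobolev. So the integrated identities hold for our solution, for which
\[
H=v^3+G,\qquad G=(v+F)^3-v^3.
\]
In particular, $\cE$ is locally absolutely continuous.

Set $Q(t)=\int\jb{x}^{-1}v^4\dd x$ and $\mu(t)=\|\jb{x}^{1/2}F(t)\|_{L^\infty}$. For almost every $t$ we have $v(t)\in\dot H^1\cap L^6$, hence $v(t)^4\in W^{1,1}$, and another integration by parts shows that
\[
\int v^3Av\dd x=\frac14\int(\Delta a)\,v^4\dd x\ge\frac34Q.
\]
Since $\nabla^2a\ge0$ and $\Delta^2a\le0$, we conclude that
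\[
\cE'\le-\frac18Q-\int G\,\Big(\partial_tv+\frac16Av\Big)\dd x\le-\frac18Q+C\|G\|_{L^2}\,\cE^{\frac12}.
\]
The pointwise bound $|G|\lesssim|F|v^2+|F|^3$ implies $\|G\|_{L^2}\lesssim\mu Q^{\frac12}+\|F\|_{L^6}^3$. We absorb $Q$ by Young's inequality and use $\cE\ge1$ to arrive at
\[
\cE'(t)\le C\big(\mu(t)^2+\|F(t)\|_{L^6}^3\big)\,\cE(t)
\]
for almost every $t\in[0,T_+)$. The factor in parentheses is integrable over $\R$, so Gronwall's inequality bounds $\cE$ on $[0,T_+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $F=F^\om$ be given by~\eqref{eq:DefF} and let $(v_0,v_1)=(f^\om_{0,\lo},f^\om_{1,\lo})$. Almost surely, $F$ has the two properties stated in Corollary~\ref{cor:AS}, and $(v_0,v_1)$ belongs to $H^s\times H^{s-1}$ and has Fourier support in the unit ball, so that $(v_0,v_1)\in\dot H^1\times L^2$. Fix such an $\om$.

A function $u$ solves~\eqref{eq:NLW} with data $(f_0^\om,f_1^\om)$ exactly when $v=u-F$ solves~\eqref{eq:Forced}. Moreover $\tilde u=v-S(\cdot)(v_0,v_1)$, so by~\eqref{eq:Strichartz} the function $\tilde u$ lies in the class specified in Theorem~\ref{thm:Main} if and only if $v$ does. Uniqueness therefore follows from Lemma~\ref{lem:Local}.

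Now let $v$ be the maximal solution of~\eqref{eq:Forced}. Its energy is bounded by Theorem~\ref{thm:Energy}, so $v\in L^3(I_*,L^6)$ by Proposition~\ref{prop:Conditional}. By Lemma~\ref{lem:Local}, $v$ is global and satisfies~\eqref{eq:Scatter}. Hence $u=F+v$ is the required solution, and it scatters with $(v_0^\pm,v_1^\pm)=(w_0^\pm-v_0,w_1^\pm-v_1)$.
\end{proof}

\begin{rem}
The cutoffs $\ph_i$ entered the proof only through Lemma~\ref{lem:Sum}. Theorem~\ref{thm:Main} thus remains true if the decomposition in physical space is omitted from~\eqref{eq:Randomization}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} H.~Bahouri and P.~G\'erard. High frequency approximation of solutions to critical nonlinear wave equations. \emph{Amer. J. Math.}, 121:131--175, 1999.

\bibitem{BOP} \'A.~B\'enyi, T.~Oh, and O.~Pocovnicu. Wiener randomization on unbounded domains and an application to almost sure well-posedness of NLS. In \emph{Excursions in Harmonic Analysis, Vol.~4}, pages 3--25. Birkh\"auser, 2015.

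\bibitem{Bo} J.~Bourgain. Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation. \emph{Comm. Math. Phys.}, 176:421--445, 1996.

\bibitem{Br} B.~Bringmann. Almost sure scattering for the energy critical nonlinear wave equation. \emph{Amer. J. Math.}, 143:1931--1982, 2021.

\bibitem{BK} N.~Burq and J.~Krieger. Randomization improved Strichartz estimates and global well-posedness for supercritical data. \emph{Ann. Inst. Fourier}, 71:1929--1961, 2021.

\bibitem{BL} N.~Burq and G.~Lebeau. Injections de Sobolev probabilistes et applications. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.~(4)}, 46:917--962, 2013.

\bibitem{BT08} N.~Burq and N.~Tzvetkov. Random data Cauchy theory for supercritical wave equations I: local theory. \emph{Invent. Math.}, 173:449--475, 2008.

\bibitem{CCT} M.~Christ, J.~Colliander, and T.~Tao. Ill-posedness for nonlinear Schr\"odinger and wave equations. arXiv:math/0311048.

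\bibitem{DLM19} B.~Dodson, J.~L\"uhrmann, and D.~Mendelson. Almost sure local well-posedness and scattering for the 4D cubic nonlinear Schr\"odinger equation. \emph{Adv. Math.}, 347:619--676, 2019.

\bibitem{DLM20} B.~Dodson, J.~L\"uhrmann, and D.~Mendelson. Almost sure scattering for the 4D energy-critical defocusing nonlinear wave equation with radial data. \emph{Amer. J. Math.}, 142:475--504, 2020.

\bibitem{KT} M.~Keel and T.~Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{KPV} C.~E. Kenig, G.~Ponce, and L.~Vega. Oscillatory integrals and regularity of dispersive equations. \emph{Indiana Univ. Math. J.}, 40:33--69, 1991.

\bibitem{KMV} R.~Killip, J.~Murphy, and M.~Visan. Almost sure scattering for the energy-critical NLS with radial data below $H^1(\R^4)$. \emph{Comm. Partial Differential Equations}, 44:51--71, 2019.

\bibitem{LM} J.~L\"uhrmann and D.~Mendelson. Random data Cauchy theory for nonlinear wave equations of power-type on $\R^3$. \emph{Comm. Partial Differential Equations}, 39:2262--2283, 2014.

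\bibitem{Mu} J.~Murphy. Random data final-state problem for the mass-subcritical NLS in $L^2$. \emph{Proc. Amer. Math. Soc.}, 147:339--350, 2019.

\bibitem{Na} K.~Nakanishi. Scattering theory for the nonlinear Klein--Gordon equation with Sobolev critical power. \emph{Internat. Math. Res. Notices}, 1999(1):31--60.

\bibitem{Po} O.~Pocovnicu. Almost sure global well-posedness for the energy-critical defocusing nonlinear wave equation on $\R^d$, $d=4$ and $5$. \emph{J. Eur. Math. Soc.}, 19:2521--2575, 2017.

\bibitem{SS} J.~Shatah and M.~Struwe. Well-posedness in the energy space for semilinear wave equations with critical growth. \emph{Internat. Math. Res. Notices}, 1994(7):303--309.

\bibitem{SpNLS} M.~Spitz. Almost sure local wellposedness and scattering for the energy-critical cubic nonlinear Schr\"odinger equation with supercritical data. arXiv:2110.11051.

\bibitem{Sp} M.~Spitz. On the almost sure scattering for the energy-critical cubic wave equation with supercritical data. \emph{Commun. Pure Appl. Anal.}, 21:4041--4070, 2022. arXiv:2202.05224.

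\bibitem{SW} E.~M. Stein and G.~Weiss. \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.

\end{thebibliography}

\end{document}
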